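# A Short Proof for Fair Matroid Submodular Maximization

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fair matroid submodular maximization asks for a valuable independent set whose intersection with each of several disjoint groups has size between given lower and upper bounds. Mahabadi, Sarkar and Tarnawski proved that, for a monotone objective, a $(1-\varepsilon)$ fraction of every lower bound can be met in expectation together with a $0.499\,\varepsilon$-approximation. They also proved exponential tail bounds on the size and on the total fairness violation. Their proof repeatedly builds and shortcuts families of disjoint paths in a matroid intersection exchange graph.

We give a short proof of the full theorem. We sample a fair set once and make two greedy scans. The analysis of the scans uses only the augmentation axiom, and the tail bounds are Chernoff bounds for binomial variables. The same argument yields a deterministic algorithm that takes at least $\lfloor(1-\varepsilon)\ell\rfloor$ elements from every group with lower bound $\ell$.

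## 1 Introduction

Selection tasks such as summarizing data or choosing a committee are often modeled as maximizing a monotone submodular function over a matroid. When the items belong to demographic groups, one may also ask that each group be represented neither too little nor too much. The resulting problem is Fair Matroid Monotone Submodular Maximization (**FMMSM**), defined in Section 2.1.

The upper bounds form a second matroid, so with upper bounds alone a ratio arbitrarily close to $1/2$ is achievable [LSV10]. The lower bounds are harder, because they destroy downward-closedness. They can, for instance, force the solution to be a perfect matching in a bipartite graph. The following two results relax them.

**Theorem 1.1** ([EFNTT23]). *An $\alpha$-approximation for monotone submodular maximization over two matroids gives an $\alpha/2$-approximation for FMMSM in which each lower bound $\ell$ is weakened to $\lfloor \ell/2\rfloor$.*

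**Theorem 1.2** ([MST25, Theorem 3.4], informal). *Given $\varepsilon\in(0,1)$, one can sample in polynomial time an independent set that obeys all upper bounds. In expectation it has a $(1-\varepsilon)$ fraction of each lower bound, a $(1-\varepsilon)$ fraction of the largest possible size, and a $0.499\,\varepsilon$ fraction of the optimal value. Its size and its total fairness violation satisfy exponential tail bounds.*

Mahabadi, Sarkar and Tarnawski prove Theorem 1.2 by moving from a valuable set $Y$ towards a fair set $P$, one random path at a time. Each step finds many disjoint paths in an exchange graph and shortcuts them in one direction only. Independence is then certified by the unique-matching criterion for matroids. The concentration bounds come from coupling this adaptive process with urn processes. We know of no other proof of their theorem.

### 1.1 Our contributions

We give a short proof of Theorem 1.2, whose formal statement is Theorem 3.3. The proof has no exchange graph, no paths and no adaptive randomness.

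Like [MST25], we obtain the two starting sets from standard algorithms: exact matroid intersection for $P$, and the local search of [LSV10] for $Y$. The latter ignores the lower bounds and only supplies the constant $0.499$. We use no lemma of [MST25].

Our main lemma permits arbitrary correlations in the sample, which makes it easy to derandomize. In Theorem 3.4 we obtain, deterministically, a $0.499\,\varepsilon$-approximation with each lower bound $\ell$ weakened to $\lfloor(1-\varepsilon)\ell\rfloor$. This extends the trade-off of Theorem 1.1 from $\varepsilon=1/2$ to all $\varepsilon$. We also reprove in a few lines the deterministic theorem of [MST25] on two arbitrary matroids.

**Our techniques.** We settle fairness first. Keep each element of $P$ with probability $1-\varepsilon$, and call the sample $R$. Our output will have at least as many elements as $R$ in every group, so all claims about size and fairness become claims about independent coins.

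It remains to collect value. We scan $Y$ in order of decreasing marginal value and accept whatever fits alongside $R$ in the matroid. The first $j$ elements of $Y$ can be inserted into $P$ by displacing a *fixed* set of at most $j$ elements. Each element of that set is missing from $R$ with probability $\varepsilon$. This will show that the scan accepts at least $\varepsilon j$ of the first $j$ elements in expectation, and summation by parts gives value $\varepsilon f(Y)$.

The upper bounds cost nothing. We give the accepted elements priority over $R$, and an element of $R$ is discarded only when its group is already full.

**Paper organization.** Section 1.2 covers related work and the sources of our ideas. Section 2 fixes notation and states the results we cite. The proofs are in Section 3, and Section 4 concludes.

### 1.2 Additional related work

The algorithm closest to ours is the one behind Theorem 1.1, due to El Halabi, Fusco, Norouzi-Fard, Tardos and Tarnawski [EFNTT23]. It splits a fair set into two halves, optimizes in the matroid contracted by each half, and refills from that half as far as the upper bounds allow. We take this outline, including the refilling step, from them. Their analysis applies a base exchange theorem to the two halves. We replace the halves by a random sample of any density, and the exchange theorem by a count. El Halabi, Tarnawski, Norouzi-Fard and Vuong [ETNV24] randomly drop elements of the fair set in order to handle non-monotone objectives; their guarantee covers at most half of each lower bound. Starting from the pair $P,Y$ is the idea of [MST25].

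It is a familiar principle that contracting a random independent set costs only a proportional share of the optimum. Versions of it appear in the analysis of residual random greedy [BFNS14] and in prophet inequalities [LS18]. Our inequality (2) can also be derived by applying the sampling lemma of [FMV11] to the rank function. Summation by parts over prefixes is the classical analysis of the matroid greedy algorithm [Edm71]. The correlated sample in Section 3.1 is systematic sampling [Mad49].

Chekuri, Rohwedder, Singer, Vondrák and Zenklusen [CRSVZ26] recently obtained a $(1/2-O(\varepsilon))$-approximation that meets a $(1-\varepsilon)$ fraction of each lower bound, for a constant number of groups. They also give a quasi-polynomial-time logarithmic approximation with exact fairness. These results are incomparable with Theorem 1.2, which runs in polynomial time for any number of groups and competes with the optimum that ignores lower bounds.

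## 2 Preliminaries

We write $X+e$ for $X\cup\{e\}$. The ground set $V$ is finite. The objective and the matroids are accessed through value and independence oracles.

**Submodular functions.** Throughout, $f:2^V\to\mathbb R_{\ge0}$ is monotone and submodular. That is, the marginal value $f(e\mid X)=f(X+e)-f(X)$ is non-negative, and $f(e\mid X)\ge f(e\mid X')$ whenever $X\subseteq X'$ and $e\notin X'$.

A *greedy order* $y_1,\dots,y_m$ of a set $Y$ is built by choosing $y_j$ to maximize $f(y\mid Y_{j-1})$ over $y\in Y\setminus Y_{j-1}$, where $Y_j=\{y_1,\dots,y_j\}$. We put $w_j=f(y_j\mid Y_{j-1})$ and $w_{m+1}=0$.

**Fact 2.1.** *We have $w_1\ge\dots\ge w_m\ge0$. Every $A\subseteq Y$ satisfies $f(A)\ge f(\emptyset)+\sum_{j:\,y_j\in A}w_j$, with equality for $A=Y$.*

*Proof.* For $j<m$, submodularity and the greedy choice give $w_{j+1}\le f(y_{j+1}\mid Y_{j-1})\le w_j$. For the second claim, insert the elements of $A$ in order. The element $y_j$ contributes $f(y_j\mid A\cap Y_{j-1})\ge w_j$, with equality when $A=Y$. ∎

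**Matroids.** A matroid $\mathcal I\subseteq 2^V$ is a non-empty downward-closed family, whose members are called *independent*, with the *augmentation* property: if $X,Z\in\mathcal I$ and $|X|\le|Z|$, then $X$ can be extended by elements of $Z$ to an independent set of size $|Z|$. In particular, a maximal independent subset of any set has the largest size among its independent subsets.

**Chernoff bounds** (see [JLR00, Theorem 2.1]). If $X$ is binomial with mean $\mu$ and $\delta>0$, then
$$\mathbb P[X<(1-\delta)\mu]\le e^{-\delta^2\mu/2},\qquad \mathbb P[X>(1+\delta)\mu]\le e^{-\delta^2\mu/(2+\delta)}.$$

### 2.1 Fair Matroid Monotone Submodular Maximization (FMMSM)

An instance consists of $f$, a matroid $\mathcal I$, a partition of $V$ into *colors* $V_1,\dots,V_C$, and integers $0\le\ell_c\le u_c$ for each color $c$. A set $S$ is *upper-fair* if $|S\cap V_c|\le u_c$ for all $c$. The upper-fair sets form a partition matroid $\mathcal U$. The set $S$ is *fair* if, in addition, $|S\cap V_c|\ge\ell_c$ for all $c$.

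The task is to maximize $f$ over fair independent sets. As in [MST25], we assume that such a set exists. Let
$$N=\max_{S\in\mathcal I\cap\mathcal U}|S|,\qquad \mathrm{OPT}_{\mathrm{MatInt}}=\max_{S\in\mathcal I\cap\mathcal U}f(S),\qquad L=\sum_c\ell_c .$$
Note that $\mathrm{OPT}_{\mathrm{MatInt}}$ is at least the optimum of FMMSM. The *fairness violation* of an upper-fair set $S$ is
$$\operatorname{fav}(S)=\sum_c\max\{0,\ \ell_c-|S\cap V_c|\}.$$

**Matroid intersection.** We cite two algorithms. Both are deterministic.

**Theorem 2.2** ([Sch03, Theorem 41.7]). *Given two matroids and weights on the elements, a common independent set of maximum weight can be computed in polynomial time.*

**Theorem 2.3** ([LSV10]). *For every fixed $\eta>0$, a non-negative monotone submodular function can be maximized over the common independent sets of two matroids within a factor $1/2-\eta$ in polynomial time.*

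## 3 Our algorithm

We first find the fair set from which we will sample.

**Lemma 3.1.** *A fair independent set $P$ with $|P|=N$ can be computed in polynomial time.*

*Proof.* Use Theorem 2.2 to find a largest independent set $B$ with at most $\ell_c$ elements of each color $c$. Since a fair independent set exists, $B$ has exactly $\ell_c$ elements of each color. Also $B\in\mathcal I\cap\mathcal U$, so $|B|\le N$.

Apply Theorem 2.2 to $\mathcal I$ and $\mathcal U$, with weight $|V|+2$ on $B$ and $|V|+1$ elsewhere. The result $P$ has size $N$ and, subject to that, maximizes $|P\cap B|$.

Suppose that $|P\cap V_c|<\ell_c$ for some $c$, and pick $e\in(B\setminus P)\cap V_c$. Then $P+e$ is upper-fair. Augment the independent set $(P\cap B)+e\subseteq B$ from $P$ to size $N$. The resulting set lies in $P+e$, so it is upper-fair. It has more elements of $B$ than $P$ does, a contradiction. ∎

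The next lemma is the core of the proof. It concerns the following deterministic procedure.

> **Algorithm 1:** $\mathrm{Complete}(R,Y)$, for $R,Y\in\mathcal I\cap\mathcal U$
>
> 1. Let $y_1,\dots,y_m$ be a greedy order of $Y$, with ties broken in a fixed way. Set $A\leftarrow\emptyset$.
> 2. For $j=1,\dots,m$: if $R\cup A\cup\{y_j\}\in\mathcal I$, add $y_j$ to $A$.
> 3. Set $S\leftarrow A$. For each $e\in R$: if $S+e\in\mathcal U$, add $e$ to $S$.
> 4. Return $S$.

The sets $R$ and $Y$ may overlap. An element $y_j\in R$ always passes the test in step 2.

**Lemma 3.2.** *Let $P,Y\in\mathcal I\cap\mathcal U$ with $|Y|\le|P|$. For $R\subseteq P$, let $S=\mathrm{Complete}(R,Y)$.*

1. *We have $S\in\mathcal I\cap\mathcal U$, and $|S\cap V_c|\ge|R\cap V_c|$ for every color $c$.*
2. *If $R$ is random and contains each element of $P$ with probability $1-\varepsilon$, not necessarily independently, then $\mathbb E[f(S)]\ge\varepsilon f(Y)$.*

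*Proof.* (1) Step 2 keeps $R\cup A$ independent, and $S\subseteq R\cup A$, so $S\in\mathcal I$. The set $A\subseteq Y$ is upper-fair, and step 3 preserves this. For a color $c$, either all of $R\cap V_c$ ends up in $S$, or one of its elements is refused. In the latter case $|S\cap V_c|=u_c\ge|R\cap V_c|$.

(2) Fix $j\in\{1,\dots,m\}$. By augmentation there is a set $Q\subseteq P\setminus Y_j$ with $|Q|=|P|-j$ and $Y_j\cup Q\in\mathcal I$. We choose $Q$ once, without reference to $R$.

The set $R\cup(A\cap Y_j)$ is a maximal independent subset of $R\cup Y_j$, because every element rejected in step 2 is dependent together with a subset of it. The set $Y_j\cup(Q\cap R)$ is another independent subset of $R\cup Y_j$. Comparing their sizes gives
$$|R|+|A\cap Y_j|\ \ge\ j+|Q\cap R|. \tag{1}$$
Taking expectations,
$$\mathbb E|A\cap Y_j|\ \ge\ j+(1-\varepsilon)(|P|-j)-(1-\varepsilon)|P|\ =\ \varepsilon j. \tag{2}$$

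By monotonicity, Fact 2.1 and summation by parts,
$$f(S)-f(\emptyset)\ \ge\ \sum_{j:\,y_j\in A}w_j\ =\ \sum_{j=1}^m(w_j-w_{j+1})\,|A\cap Y_j|.$$
The coefficients $w_j-w_{j+1}$ are non-negative and do not depend on $R$. Hence (2) yields
$$\mathbb E[f(S)]-f(\emptyset)\ \ge\ \varepsilon\sum_{j=1}^m(w_j-w_{j+1})\,j\ =\ \varepsilon\sum_{j=1}^m w_j\ =\ \varepsilon\,\bigl(f(Y)-f(\emptyset)\bigr).$$
Since $f(\emptyset)\ge0$, the claim follows. ∎

We can now prove the main theorem of [MST25].

**Theorem 3.3.** *There is a randomized polynomial-time algorithm that, given an instance of FMMSM and $\varepsilon\in(0,1)$, always returns a set $S\in\mathcal I\cap\mathcal U$ and has the following guarantees.*

- *$\mathbb E|S|\ge(1-\varepsilon)N$, and for every $\delta>0$,*
$$\mathbb P\bigl[|S|<(1-\delta)(1-\varepsilon)N\bigr]\le\exp\bigl(-\delta^2(1-\varepsilon)N/2\bigr).$$
- *$\mathbb E[f(S)]\ge0.499\cdot\varepsilon\cdot\mathrm{OPT}_{\mathrm{MatInt}}$.*
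- *$\mathbb E|S\cap V_c|\ge(1-\varepsilon)\ell_c$ for every color $c$.*
- *For every $\delta>0$,*
$$\mathbb P\bigl[\operatorname{fav}(S)>(1+\delta)\varepsilon L\bigr]\le\exp\bigl(-\delta^2\varepsilon L/(2+\delta)\bigr).$$

In [MST25] the two tail bounds are written as $\exp(-\Omega_\delta(N))$ and $\exp(-\Omega_\delta(L))$. There $\varepsilon$ is treated as a constant, and the exponents in their proof depend on it as well.

*Proof.* Take $P$ from Lemma 3.1. Take $Y\in\mathcal I\cap\mathcal U$ with $f(Y)\ge0.499\cdot\mathrm{OPT}_{\mathrm{MatInt}}$ from Theorem 2.3. Then $|Y|\le N=|P|$. Form $R$ by keeping each element of $P$ independently with probability $1-\varepsilon$, and return $S=\mathrm{Complete}(R,Y)$. By Lemma 3.2(1), $S\in\mathcal I\cap\mathcal U$.

**Fairness lower bounds.** Lemma 3.2(1) gives $\mathbb E|S\cap V_c|\ge(1-\varepsilon)|P\cap V_c|\ge(1-\varepsilon)\ell_c$.

**Cardinality and its tail bound.** Summing Lemma 3.2(1) over the colors gives $|S|\ge|R|$. The variable $|R|$ is binomial with mean $(1-\varepsilon)N$, so both claims follow.

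**Total fairness violation tail bound.** Fix $P_0\subseteq P$ with exactly $\ell_c$ elements of each color $c$. By Lemma 3.2(1), $\ell_c-|S\cap V_c|\le|(P_0\setminus R)\cap V_c|$. Therefore
$$\operatorname{fav}(S)\le|P_0\setminus R|. \tag{3}$$
The right-hand side is binomial with mean $\varepsilon L$, and the Chernoff bound applies.

**Objective value.** Lemma 3.2(2) gives $\mathbb E[f(S)]\ge\varepsilon f(Y)\ge0.499\cdot\varepsilon\cdot\mathrm{OPT}_{\mathrm{MatInt}}$. ∎

Once $P$ and $Y$ are known, the algorithm makes at most $N$ independence queries and $O(N^2)$ value queries.

### 3.1 Deterministic algorithm

This section is not needed for Theorem 3.3. Lemma 3.2 uses only the marginals of $R$, so we may replace the independent coins by a distribution with small support.

**Theorem 3.4.** *Given an instance of FMMSM and $\varepsilon\in(0,1)$, one can deterministically compute in polynomial time a set $S\in\mathcal I\cap\mathcal U$ with $f(S)\ge0.499\cdot\varepsilon\cdot\mathrm{OPT}_{\mathrm{MatInt}}$ and*
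$$|S|\ge\lfloor(1-\varepsilon)N\rfloor,\qquad \operatorname{fav}(S)\le\lceil\varepsilon L\rceil,\qquad |S\cap V_c|\ge\lfloor(1-\varepsilon)\ell_c\rfloor\ \text{ for all }c. \tag{4}$$

*Proof.* Let $P$, $Y$ and $P_0$ be as in the proof of Theorem 3.3. List $P$ as $p_1,\dots,p_N$, starting with the elements of $P_0$ grouped by color. For $\theta\in[0,1)$, define
$$R_\theta=\{p_i:\ \lfloor i\varepsilon+\theta\rfloor=\lfloor(i-1)\varepsilon+\theta\rfloor\},\qquad S_\theta=\mathrm{Complete}(R_\theta,Y).$$

The two floors differ by $0$ or $1$. By telescoping, $R_\theta$ omits at most $\lceil\varepsilon t\rceil$ of any $t$ consecutive elements, and so it keeps at least $\lfloor(1-\varepsilon)t\rfloor$ of them. Each of $P$, $P_0$ and $P_0\cap V_c$ is consecutive in the list. Thus Lemma 3.2(1) and (3) show that every $S_\theta$ satisfies (4).

For uniformly random $\theta$ we have $\mathbb E\lfloor x+\theta\rfloor=x$ for every real $x$. So each $p_i$ is omitted with probability $\varepsilon$. By Lemma 3.2(2), some $\theta$ has $f(S_\theta)\ge\varepsilon f(Y)$.

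Finally, the floors are right-continuous in $\theta$ and jump only at the points $(-i\varepsilon)\bmod 1$ for $0\le i\le N$, which include $0$. Hence every $R_\theta$ occurs at one of these at most $N+1$ points. Try them all and return the most valuable $S_\theta$. ∎

If we instead return $S_\theta$ for a uniformly random $\theta$, the three expectation bounds of Theorem 3.3 still hold, and (4) holds with probability one.

For two arbitrary matroids, when only size and value matter, no sampling is required. The next statement is the second result of [MST25], since $\lfloor x\rfloor>x-1$.

**Theorem 3.5** ([MST25, Theorem 3.6]). *Let $\mathcal I_1,\mathcal I_2$ be matroids, and let $N$ and $\mathrm{OPT}_{\mathrm{MatInt}}$ be the largest size and the largest value of a set in $\mathcal I_1\cap\mathcal I_2$. Given $\varepsilon\in(0,1)$, one can deterministically compute in polynomial time a set $S\in\mathcal I_1\cap\mathcal I_2$ with $|S|\ge\lfloor(1-\varepsilon)N\rfloor$ and $f(S)\ge0.499\cdot\varepsilon\cdot\mathrm{OPT}_{\mathrm{MatInt}}$.*

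*Proof.* Let $P$ be a common independent set of size $N$, and let $Y$ come from Theorem 2.3. Put $Y$ in greedy order and set $t=\lceil\varepsilon|Y|\rceil\le\lceil\varepsilon N\rceil$. The $w_j$ are non-increasing, so Fact 2.1 gives $f(Y_t)\ge\varepsilon f(Y)$.

For $i=1,2$, augmentation gives $Q_i\subseteq P\setminus Y_t$ of size $N-t$ with $Y_t\cup Q_i\in\mathcal I_i$. The set $S=Y_t\cup(Q_1\cap Q_2)$ is independent in both matroids and has value at least $f(Y_t)$. Its size is at least $t+(N-2t)\ge N-\lceil\varepsilon N\rceil=\lfloor(1-\varepsilon)N\rfloor$. ∎

## 4 Conclusion, limitations, and future work

The theorem of Mahabadi, Sarkar and Tarnawski follows from one independent sample of a fair set and the count (1). The same count gives a deterministic guarantee for every group, up to rounding.

We have not improved the factor $0.499\,\varepsilon$. As observed in [MST25], a loss linear in $\varepsilon$ is unavoidable against $\mathrm{OPT}_{\mathrm{MatInt}}$. Our algorithm differs from theirs and we have not tested it, so their experimental findings need not carry over. The per-group bound in Theorem 3.4 is empty when $\ell_c=1$, and in that case one must rely on the guarantee in expectation.

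A natural next question is whether the ratio $1/2-O(\varepsilon)$ against the fair optimum, proved in [CRSVZ26] for a constant number of groups, can be obtained for any number of groups with the lower bounds met up to a factor $1-\varepsilon$ in expectation.
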